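\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tabularx,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the kernel for\\ minimum cost edge-connectivity augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of raising the edge-connectivity of a graph by one as cheaply as possible, using links of total weight at most $p$. A theorem of Marx and V\'egh states that this problem has a kernel with $O(p)$ nodes and edges, $O(p^3)$ links, and costs of $O(p^6\log p)$ bits. We give a short proof. A single local rule, which removes one node from the cactus of minimum cuts, replaces their metric completion and their structure theorems for optimal solutions. The costs are then shortened by repeatedly subtracting a Diophantine approximation, which leaves $O(p^6)$ bits per cost. The kernel for the unweighted problem follows as well.
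\end{abstract}

\section{Introduction}

A basic task in network design is to make an existing network survive one more edge failure. If any two nodes may be joined at unit cost, a cheapest augmentation can be found in polynomial time \cite{WN}. If the new edges must come from a given list of \emph{links}, the problem is NP-hard, even when the network is a tree \cite{FJ}. It is then natural to take the number $p$ of new edges as a parameter and ask for a \emph{polynomial kernel}: an equivalent instance of size $p^{O(1)}$ that can be computed in polynomial time. Exhaustive search in such a kernel shows that the problem is fixed-parameter tractable.

For unit costs and augmentation from 1 to 2, fixed-parameter tractability follows from work of Nagamochi \cite{Nag}, and Guo and Uhlmann \cite{GU} found a kernel with $O(p^2)$ nodes and links. Marx and V\'egh \cite{MV} treated arbitrary costs and augmentation from $k-1$ to $k$ for arbitrary $k$. Later, Basavaraju et al.\ \cite{BFGMRS} solved this problem in time $9^p n^{O(1)}$ through a reduction to Steiner tree. For unit costs, Korhonen and Thorup \cite{KT} recently proved fixed-parameter tractability without any assumption on the initial connectivity. These two results concern running time rather than kernel size.

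In the main theorem of \cite{MV}, each link has a positive integer weight as well as a cost, and $p$ bounds the total weight of the solution. We prove that theorem in the following form; the bound on the costs stated in \cite{MV} is $O(p^6\log p)$ bits.

\begin{theorem}\label{th:weighted}
Weighted Minimum Cost Edge-Connectivity Augmentation by One has a kernel with $O(p)$ nodes, $O(p)$ edges and $O(p^3)$ links, in which every cost is a nonnegative integer of $O(p^6)$ bits.
\end{theorem}

We also recover their kernel for the \emph{unweighted} problem, in which all weights are one. Here the bound stated in \cite{MV} is $O(p^8\log p)$ bits.

\begin{theorem}\label{th:unweighted}
The unweighted problem has an unweighted kernel with $O(p^4)$ nodes, edges and links, in which every cost is a nonnegative integer of $O(p^8)$ bits.
\end{theorem}

The proof of Theorem~\ref{th:weighted} runs as follows. By the theorem of Dinits, Karzanov and Lomonosov \cite{DKL}, the graph may be taken to be a cactus. A feasible instance has at most $2p$ leaves, so the cactus can only be large because of long chains of 2-circuits. Marx and V\'egh deal with these chains globally. They define a shadow relation on links, close the cost function under shadow and triangle inequalities, and prove that this closure is correct. They then show by an extremal choice, first for trees and then for cacti, that some optimal solution avoids the inner nodes of the chains.

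We instead remove one inner node $y$ at a time. The two minimum cuts next to $y$ can be covered in only two ways: by a link passing over $y$, or by two links that reach $y$ from opposite sides. We replace the two cuts by a single cut, and add one new link for every such pair of links. The correctness of this step can be checked cut by cut, for arbitrary costs and arbitrary solutions. Thus we need no closure and no extremal choice, and even and odd $k$ are treated together.

Several ingredients come from \cite{MV}: the weights, the use of the cactus, and the choice of nodes to remove. The two operations in our rule, shortening a link and concatenating two links, also occur in their exchange argument. What we add is that performing these operations on the instance, at one node, is already a valid reduction. The step is in the spirit of Fourier--Motzkin elimination. For strong connectivity augmentation of digraphs, Koana and Kumabe \cite{KK} also remove nodes one by one, in the analysis of their kernel, using Mader's splitting theorem.

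It remains to bound the size of the costs. Marx and V\'egh use a theorem of Frank and Tardos \cite{FT}, which replaces $m$ numbers by integers of absolute value at most $2^{4m^3}N^{m(m+2)}$, where $N=O(p)$. For $m=\Theta(p^3)$ this guarantees $O(p^9)$ bits, so the bound $O(p^6\log p)$ does not follow from the calculation in the arXiv version of \cite{MV}. We therefore prove a sharper statement, Lemma~\ref{lem:numbers}, which gives $O(m^2+m\log N)$ bits. Its proof uses the sign argument of \cite{FT}, with a simple descent in place of their recursive decomposition. Still smaller numbers can be found in exponential time (see Jansen, Kahler and Wambsganz \cite{JKW}), but we are not aware of an earlier polynomial-time algorithm with this bound.

We use two classical results without proof: the cactus representation, and the simultaneous approximation algorithm of Lenstra, Lenstra and Lov\'asz \cite{LLL}. The original proof depends on both as well, on the second through \cite{FT}.

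\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and may have parallel edges. A \emph{cut} of $G=(V,E)$ is a nonempty proper subset $X$ of $V$. We write $d(X)$ for the number of edges leaving $X$, and call $X$ a \emph{minimum cut} if $d(X)$ is as small as possible. A link $(u,v)$ \emph{covers} $X$ if exactly one of $u$ and $v$ lies in $X$.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
Weighted Minimum Cost Edge-Connectivity Augmentation by One

\smallskip
\begin{tabularx}{\linewidth}{lX}
\textit{Input:} & Positive integers $k$ and $p$, a $(k-1)$-edge-connected graph $G=(V,E)$, and a set $E^*$ of links on $V$ with weights $w:E^*\to\mathbb Z_{>0}$ and costs $c:E^*\to\mathbb Q_{\ge0}$.\\
\textit{Find:} & A cheapest $F\subseteq E^*$ with $w(F)\le p$ for which $(V,E\cup F)$ is $k$-edge-connected.
\end{tabularx}}}
\end{center}

Links may be parallel, and links of infinite cost are simply left out. We call $F$ \emph{augmenting} if $(V,E\cup F)$ is $k$-edge-connected. This holds exactly when $F$ covers every cut with $d(X)=k-1$. A \emph{solution} is an augmenting set of weight at most $p$, so it has at most $p$ links.

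A kernelization must output an instance of the same problem that has a solution if and only if the input does. Moreover, every optimal solution of the output must yield an optimal solution of the input in polynomial time. The decision version is discussed in Remark~\ref{rem:decision}. Whenever we find that there is no solution, we output two isolated nodes with no links and $k=1$.

After multiplying by a common denominator, we may assume that the costs are integers. We may also assume that $p$ is at most the length of the input, since otherwise the input is already a kernel.

Two instances are \emph{equivalent} if every solution of either one can be converted, in polynomial time, into a solution of the other of no larger cost. To \emph{clean} an instance, delete all loops and all links of weight more than $p$, and among links with the same ends and the same weight keep only a cheapest one. Since no cut has to be covered twice, this gives an equivalent instance. A clean instance on $n$ nodes has at most $p\binom n2$ links.

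\section{The kernel for augmentation by one}

\subsection{Reduction to a cactus}\label{sec:cactus}

A \emph{cactus} is a connected loopless graph on at least two nodes in which each edge lies on exactly one circuit. Two parallel edges count as a circuit, called a \emph{2-circuit}. The minimum cuts of a cactus have value 2. They are the components obtained by deleting two edges of the same circuit.

\begin{theorem}[\cite{DKL}; see \cite{NNI} for an algorithm]\label{th:cactus}
Given a connected graph $G=(V,E)$ on at least two nodes, one can find in polynomial time a cactus $H=(U,L)$ and a map $\varphi:V\to U$ such that the minimum cuts of $G$ are exactly the sets $\varphi^{-1}(X)$, where $X$ ranges over the minimum cuts of $H$.
\end{theorem}

If $G$ is already $k$-edge-connected, the empty set is optimal, and we output a single node. If $k=1$, we contract each component of $G$ and clean. There is no solution if more than $p+1$ nodes remain. Otherwise we have $O(p)$ nodes, no edges and $O(p^3)$ links, and we go directly to Section~\ref{sec:costs}.

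In all other cases $G$ is connected and its minimum cuts have value $k-1$. We replace $G$ by $H$, each link $(u,v)$ by $(\varphi(u),\varphi(v))$, and $k$ by 3, and then clean. The new instance is equivalent, because $(u,v)$ covers $\varphi^{-1}(X)$ if and only if $(\varphi(u),\varphi(v))$ covers $X$.

A \emph{leaf} of a cactus is a node of degree 2. A leaf is a minimum cut by itself, so it is an end of some link in every solution. Hence there is no solution if $H$ has more than $2p$ leaves, and from now on we assume that it has at most $2p$.

\subsection{Eliminating a node}\label{sec:eliminate}

Call a node $y$ of the cactus $H$ a \emph{transit node} if it lies on exactly two circuits and both are 2-circuits. Let $x$ and $z$ be its neighbours. Then $H-y$ has two components, with node sets $A\ni x$ and $B\ni z$. We apply the following rule to a clean instance.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
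\textbf{Subroutine} \textsc{Eliminate}$(y)$
\begin{enumerate}
\item Form the cactus $H'$ by deleting $y$ and joining $x$ and $z$ by two parallel edges.
\item Replace each link by its \emph{image}, of the same cost and weight. The image of $(u,y)$ with $u\in A$ is $(u,x)$, and the image of $(y,v)$ with $v\in B$ is $(z,v)$. Every other link is its own image.
\item For each pair of old links $e=(u,y)$ and $f=(y,v)$ with $u\in A$ and $v\in B$, add their \emph{join}: a link $(u,v)$ of cost $c(e)+c(f)$ and weight $w(e)+w(f)$.
\end{enumerate}}}
\end{center}

The \emph{parents} of a new link are the one or two old links from which it was made.

\begin{lemma}\label{lem:eliminate}
\textsc{Eliminate}$(y)$ produces an equivalent instance.
\end{lemma}

\begin{proof}
Deleting two edges of a circuit of $H$ that avoids $y$ leaves $x,y,z$ in one component. Call the other component an \emph{ordinary} cut. It is contained in $A\setminus\{x\}$ or in $B\setminus\{z\}$. Up to complementation, the minimum cuts of $H$ are the ordinary cuts, $A$ and $B$, while the minimum cuts of $H'$ are the ordinary cuts and $A$. We make two observations.
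\begin{itemize}
\item[(i)] \emph{A new link covers an ordinary cut $X$ if and only if one of its parents does.} For an image, this holds because $x,y,z\notin X$. For a join $(u,v)$, it holds because $X$ avoids $y$ and contains at most one of $u$ and $v$.
\item[(ii)] \emph{The new links covering $A$ in $H'$ are the joins and the images of the links between $A$ and $B$.} In both cases the parents together cover both $A$ and $B$ in $H$.
\end{itemize}

Let $F'$ be a solution of the new instance. By (i) and (ii), the set of all parents of its links is augmenting for $H$. Its cost and weight are at most those of $F'$.

Conversely, let $F$ be a solution of the old instance. If $F$ contains a link between $A$ and $B$, let $F'$ consist of the images of the links of $F$. Otherwise, since $F$ covers both $A$ and $B$, it contains links $(u,y)$ and $(y,v)$ with $u\in A$ and $v\in B$. In this case let $F'$ consist of the join of one such pair and the images of the remaining links of $F$. Either way, $F'$ has the same cost and weight as $F$. It covers the ordinary cuts by (i), and it covers $A$ by (ii).
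\end{proof}

\subsection{The size of the reduced instance}\label{sec:size}

We apply \textsc{Eliminate} as long as there is a transit node, and clean after each application. With each current link $g$ we store a list $P(g)$ of links of the instance from Section~\ref{sec:cactus}. Initially $P(g)$ consists of $g$ alone, and the list of a new link is the concatenation of the lists of its parents. Counted with repetitions, the links in $P(g)$ have total cost $c(g)$ and total weight $w(g)$. In a clean instance, each list therefore has at most $p$ entries.

The process takes polynomial time. Indeed, each round removes a node, starts with at most $p\binom n2$ links, where $n$ is the current number of nodes, and starts with costs that are sums of at most $p$ original costs. By the proof of Lemma~\ref{lem:eliminate}, an optimal solution of the final instance is converted into an optimal solution of the initial one by taking the union of its lists.

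Elimination does not change the degrees of the remaining nodes, so there are still at most $2p$ leaves. This bounds the size of the cactus.

\begin{lemma}\label{lem:count}
A cactus with $\ell$ leaves and $s$ transit nodes has fewer than $4\ell+s$ nodes, and fewer than twice as many edges as nodes.
\end{lemma}

\begin{proof}
Let $T$ be the bipartite incidence graph between the nodes and the circuits of the cactus. Since the circuits are the blocks of the cactus, $T$ is a tree, and its leaves are the $\ell$ leaves of the cactus. Summing over the vertices of $T$ of degree at least 3, we get
\[
\sum \deg_T(a)\le 3\sum(\deg_T(a)-2)=3(\ell-2).
\]
So fewer than $3\ell$ edges of $T$ have an end of degree at least 3. A node that is neither a leaf nor a transit node lies on at least three circuits, or on a circuit of length at least three. It is therefore an end of one of these edges. Each edge of $T$ has only one end that is a node of the cactus, and the first bound follows.

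For the second bound, delete one edge from every circuit. This removes at most half of the edges and leaves a spanning tree.
\end{proof}

When the process stops we have $s=0$ and $\ell\le 2p$. The instance thus has fewer than $8p$ nodes, $16p$ edges and $32p^3$ links.

\subsection{Shortening the costs}\label{sec:costs}

We use the following algorithm for simultaneous Diophantine approximation.

\begin{theorem}[{\cite[Proposition 1.39]{LLL}}]\label{th:lll}
Given $a\in\mathbb Q^m$ and a rational $0<\varepsilon<1$, one can find in polynomial time a vector $v\in\mathbb Z^m$ and an integer $q$ such that $\|qa-v\|_\infty\le\varepsilon$ and $1\le q\le 2^{m(m+1)/4}\varepsilon^{-m}$.
\end{theorem}

\begin{lemma}\label{lem:numbers}
Given $c\in\mathbb Z^m$ and a positive integer $N$, one can find in polynomial time a vector $\bar c\in\mathbb Z^m$ such that $\|\bar c\|_\infty<2^{1+m(m+1)/4}(4N)^m$ and $\sign(\bar c\cdot b)=\sign(c\cdot b)$ for every $b\in\mathbb Z^m$ with $\|b\|_1\le N$.
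\end{lemma}

\begin{proof}
If $c=0$, return $c$. Otherwise let $M=\|c\|_\infty$, and apply Theorem~\ref{th:lll} with $a=c/M$ and $\varepsilon=1/(4N)$. Setting $\lambda=M/q$, we obtain
\[
c=\lambda v+r,\qquad \|r\|_\infty\le \lambda/(4N).
\]
If $\lambda<2$, then $M<2q$, so $c$ satisfies the required bound and we return it. Otherwise let $t=\lfloor\lambda/2\rfloor$, so that $\lambda/4\le t\le\lambda/2$, and consider the integer vector
\[
c'=c-tv=(\lambda-t)v+r.
\]

Let $b\in\mathbb Z^m$ with $\|b\|_1\le N$. If $v\cdot b=0$, then $c'\cdot b=c\cdot b$. If not, then $|v\cdot b|\ge1$ and $|r\cdot b|\le\lambda/4<\lambda-t$, so both $c\cdot b$ and $c'\cdot b$ have the sign of $v\cdot b$. Hence replacing $c$ by $c'$ preserves all the required signs.

Furthermore, $c'=(1-t/\lambda)c+(t/\lambda)r$ and $\lambda\le M$, which gives
\[
\|c'\|_\infty\le \frac34M+\frac12\cdot\frac\lambda4\le\frac78M.
\]
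We replace $c$ by $c'$ and repeat. The procedure stops after $O(1+\log M)$ rounds, each taking polynomial time.
\end{proof}

Apply Lemma~\ref{lem:numbers} with $N=2p$ to the cost vector of the reduced instance, which has $m=O(p^3)$ entries. The new costs have $O(m^2+m\log N)=O(p^6)$ bits. Taking for $b$ the unit vectors shows that they are nonnegative. Taking for $b$ the difference of the incidence vectors of two solutions shows that $c$ and $\bar c$ order the solutions in the same way. In particular, the optimal solutions are unchanged. This proves Theorem~\ref{th:weighted}.

\begin{remark}\label{rem:decision}
In the decision version we ask for a solution of cost at most a given $\alpha\ge0$, which we scale to an integer together with the costs. Equivalent instances have the same optimum value, so $\alpha$ needs no change before the last step. There, as in \cite{MV}, we shorten the vector $(c,\alpha)$ instead of $c$. If $\chi_F$ is the incidence vector of a solution $F$, then $b=(\chi_F,-1)$ has $\|b\|_1\le p+1\le N$. So $c(F)\le\alpha$ if and only if $\bar c(F)\le\bar\alpha$, and the size bounds are the same.
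\end{remark}

\subsection{Unit weights (Proof of Theorem~\ref{th:unweighted})}

As in \cite{MV}, we use the weighted kernel to decide which of the original links to keep. The reductions of Section~\ref{sec:cactus} do not change any weight. Together with Section~\ref{sec:costs}, they settle all cases except that of an unweighted instance $I$ on a cactus with at most $2p$ leaves.

Run the process of Section~\ref{sec:size} on a copy of $I$, and let $K$ be the set of links of $I$ that occur in the final lists $P(g)$. Then $|K|=O(p^4)$. If $I$ has a solution, then $K$ contains an optimal one, so we may delete from $I$ all links outside $K$.

Next, eliminate one by one the transit nodes of $I$ that are not ends of links in $K$. These steps neither change nor add links, so the instance stays unweighted. At most $2|K|$ transit nodes remain, and by Lemma~\ref{lem:count} the cactus now has $O(p^4)$ nodes and edges. Finally, Lemma~\ref{lem:numbers} with $m=|K|$ and $N=2p$ reduces the costs to $O(p^8)$ bits, exactly as in Section~\ref{sec:costs}. \qed

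\begin{thebibliography}{99}

\bibitem{BFGMRS}
M.~Basavaraju, F.~V. Fomin, P.~A. Golovach, P.~Misra, M.~S. Ramanujan, and S.~Saurabh.
Parameterized algorithms to preserve connectivity.
In \emph{Proceedings of ICALP}, 2014.

\bibitem{DKL}
E.~A. Dinits, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of a family of minimal weighted cuts in a graph.
In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, Moscow, 1976. In Russian.

\bibitem{FT}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{FJ}
G.~N. Frederickson and J.~Ja'Ja'.
Approximation algorithms for several graph augmentation problems.
\emph{SIAM J. Comput.}, 10(2):270--283, 1981.

\bibitem{GU}
J.~Guo and J.~Uhlmann.
Kernelization and complexity results for connectivity augmentation problems.
\emph{Networks}, 56(2):131--142, 2010.

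\bibitem{JKW}
K.~Jansen, K.~Kahler, and C.~Wambsganz.
Equivalent instances for scheduling and packing problems.
arXiv:2512.10635, 2025.

\bibitem{KK}
T.~Koana and S.~Kumabe.
Single-exponential algorithms and a polynomial kernel for strong connectivity augmentation.
arXiv:2609.11160, 2026.

\bibitem{KT}
T.~Korhonen and M.~Thorup.
Connectivity augmentation is fixed-parameter tractable.
arXiv:2605.11757, 2026.

\bibitem{LLL}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
\emph{Math. Ann.}, 261:515--534, 1982.

\bibitem{MV}
D.~Marx and L.~A. V\'egh.
Fixed-parameter algorithms for minimum-cost edge-connectivity augmentation.
\emph{ACM Trans. Algorithms}, 11(4):27:1--27:24, 2015. arXiv:1304.6593.

\bibitem{Nag}
H.~Nagamochi.
An approximation for finding a smallest 2-edge-connected subgraph containing a specified spanning tree.
\emph{Discrete Appl. Math.}, 126(1):83--113, 2003.

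\bibitem{NNI}
H.~Nagamochi, Y.~Nakao, and T.~Ibaraki.
A fast algorithm for cactus representations of minimum cuts.
\emph{Japan J. Indust. Appl. Math.}, 17:245--264, 2000.

\bibitem{WN}
T.~Watanabe and A.~Nakamura.
Edge-connectivity augmentation problems.
\emph{J. Comput. System Sci.}, 35(1):96--144, 1987.

\end{thebibliography}

\end{document}
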